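\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\newcommand{\Sub}{\mathrm{Sub}(G)}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\PR}{\mathrm{PSL}_2(\mathbb{R})}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BS}{\mathbf{B}}
\newcommand{\CS}{\mathbf{C}}
\newcommand{\DS}{\mathbf{D}}
\newcommand{\HS}{\mathbf{H}}
\newcommand{\NS}{\mathbf{N}}
\newcommand{\OS}{\mathbf{O}}
\newcommand{\RS}{\mathbf{R}}
\newcommand{\TS}{\mathbf{T}}
\newcommand{\VS}{\mathbf{V}}
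\newcommand{\WS}{\mathbf{W}}
\newcommand{\XS}{\mathbf{X}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cH}{\check H}

\begin{document}

\title{The Shape of the Space of All Closed Subgroups of $\PR$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the shape, and all the \v Cech cohomology groups, of the space of all closed subgroups of $\PR$ with the Chabauty topology. The non-cocompact subgroups, infinitely generated ones included, form a space with the shape of a bouquet of one $4$-sphere and a convergent sequence of $2$-spheres. Each type of cocompact lattice adds the homology of a mapping class group, in reversed degrees. For every $k$, the geometric limits of $k$-generator torsion-free Fuchsian groups form a finite polyhedron, whose homotopy type we find. It is contractible for $k\le 3$, and $3$-connected with $\pi_4=\ZZ/6$ for $k\ge4$. The main tool is a deformation of Fuchsian groups built from positive eigenfunctions of the Laplacian.
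\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro}

The closed subgroups of a locally compact group form a compact space, for a topology due to Chabauty \cite{Cha}. Few of these spaces are understood globally. For $\RR^2$ one gets the $4$-sphere \cite{PH}, for $\RR^n$ a simply connected stratified space \cite{Klo}, and for the Heisenberg group a $6$-dimensional space which is not locally connected \cite{BHK}.

For $G=\PR$, the space $\Sub$ of closed subgroups is infinite-dimensional: it contains every oriented hyperbolic $2$-orbifold, with every choice of base vector. Baik and Clavier \cite{BC13} described the closure $\CS_1$ of the set of one-generator closed subgroups, and proposed two generators as a next case. Limits of cyclic groups in higher dimensions are studied in \cite{BC16,MP}. Biringer, Lazarovich and Leitner \cite{BLL} treated the elementary subgroups of $G$. They also proved that the closure of the space of lattices of one topological type is simply connected, apart from types of low complexity, and announced a sequel on groups of infinite covolume. Warakkagun \cite{War} proved that the discrete torsion-free subgroups form a path-connected space. To our knowledge, the cohomology of $\Sub$ in positive degrees has not been computed before.

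Here we remove the restriction on the number of generators altogether. We show that the space of non-cocompact closed subgroups has the shape of
\[
Y=S^4\vee\big(\RR^2\times\{3,4,\dots,\infty\}\big)^+ ,
\]
where $+$ denotes one-point compactification. Gluing the cocompact subgroups to $Y$ along an explicit map gives the shape of $\Sub$. For \v Cech cohomology this yields
\[
\cH^j(\Sub;\ZZ)\cong \cH^j(Y;\ZZ)\oplus\bigoplus_{\sigma=(g;m_1,\dots,m_n)}H_{6g+2n-3-j}(\Pi_\sigma;\ZZ)\qquad(j\geq1).
\]
The sum is over the signatures of cocompact lattices, and $\Pi_\sigma$ is a mapping class group with a base vector. The method applies equally to limits of $k$-generator groups and of torsion-free groups. When both conditions are imposed it gives the actual homotopy type. The full statement is Theorem \ref{mainthm}.

The sections are arranged as follows.

Section \ref{prelim}. We list the closed subgroups of $G$, and recall the little shape theory that we need.

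Section \ref{overview}. We explain the strategy informally.

Section \ref{key}. We give a criterion for an inclusion to be a strong shape equivalence. It allows deformations which depend on a convex set of choices.

Sections \ref{eigen} and \ref{limits}. We use positive eigenfunctions to shrink a noncompact orbifold towards its base point, and prove that this is continuous in the Chabauty topology.

Section \ref{pictureV}. We study the virtually abelian subgroups, where the shrinking ends. The infinite dihedral groups produce a $4$-sphere. This amends a statement of \cite{BLL}.

Section \ref{pictureT}. We triangulate the space of limits of $k$-generator torsion-free Fuchsian groups.

Section \ref{glue}. We add the cocompact subgroups and prove the main theorem. We also show that our model of $\Sub$ is given by a map which is not a homotopy equivalence, so that the use of shape is necessary.

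Section \ref{future}. We say what remains open.

\section{Preliminaries}
\label{prelim}

\subsection{The Chabauty topology}
\label{chab}

We identify $G$ with $\Aut(\DD)$, write $d$ for the hyperbolic distance on $\DD$, and put $|\gamma|=d(0,\gamma 0)$. The space $\Sub$ is compact and metrizable. A sequence $\Gamma_j$ converges to $\Gamma$ when every element of $\Gamma$ is a limit of elements $\gamma_j\in\Gamma_j$, and every accumulation point of a sequence $\gamma_j\in\Gamma_j$ lies in $\Gamma$. In particular group laws pass to limits.

Let $\DS$ be the set of discrete subgroups. For $\Gamma\in\DS$, let $S_\Gamma$ be the surface $\Gamma\backslash\DD$ with its cone points removed. We use the following standard facts; see \cite[\S3]{BLL}. The set $\DS$ is open, and if $\Gamma_j\to\Gamma$ in $\DS$, then some fixed neighborhood of $1$ meets every $\Gamma_j$ trivially. Consequently:
\begin{itemize}
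\item[(D1)] $\#\{\gamma\in\Gamma_j:|\gamma|\le R\}\le Ce^R$, with $C$ independent of $j$ and $R$.
\item[(D2)] If no $\gamma\in\Gamma$ has $|\gamma|=R$, then for large $j$ the elements of $\Gamma_j$ with $|\gamma|<R$ correspond bijectively to those of $\Gamma$, and converge to them.
\item[(D3)] A compact subsurface of $S_\Gamma$ embeds in $S_{\Gamma_j}$ for large $j$, and a loop representing $\gamma\in\Gamma$ is sent to loops representing elements $\gamma_j\to\gamma$.
\end{itemize}
By the Margulis lemma we can fix $\epsilon\in(0,1/4)$ such that, in any discrete group, the elements with $|\gamma|<2\epsilon$ generate an elementary subgroup.

\subsection{The closed subgroups of $\PR$}
\label{objects}

The discrete elementary subgroups are cyclic or infinite dihedral. The non-discrete proper closed subgroups are the following \cite[\S2]{BLL}: the group $K(p)$ of rotations about a point; the group $A(\alpha)$ of translations along a geodesic; the stabilizer $A'(\alpha)$ of that geodesic; the group $N(\xi)$ of parabolics fixing $\xi\in\partial\DD$; and the closed groups which fix $\xi$ and strictly contain $N(\xi)$. All of them are metabelian. Groups of the last kind are parametrized by $\xi$ and a nontrivial closed subgroup of $\RR$, and they form a subspace $\BS\cong S^1\times[0,\infty)$.

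We need three more subspaces.
\begin{itemize}
\item $\NS$ is the set of closed subgroups $\Gamma$ with $\Gamma\backslash\DD$ noncompact.
\item $\VS\subset\NS$ is the closed set of groups satisfying the law $[a^2,b^2]=1$. It consists of the discrete elementary groups and the groups $K(p)$, $A(\alpha)$, $A'(\alpha)$, $N(\xi)$, which are limits of them. Thus $\NS\setminus\DS\subset\VS$.
\item $\HS\subset\VS$ is the set of members of $\VS$ without elliptic elements.
\end{itemize}
From the main theorem of \cite{BC13} we use two facts. First, $\HS$ is a cone on a closed M\"obius band, hence contractible. Second, the non-discrete limits of finite cyclic groups are the $K(p)$ and the $N(\xi)$, and they form a closed disk.

\begin{lem}
\label{jorg}
Let discrete groups $\Gamma_j$ converge to a non-discrete group $\Gamma$, and choose $1\ne\gamma_j\in\Gamma_j$ with $\gamma_j\to1$. Let $E_j\in\VS$ be the normalizer of $\langle\gamma_j\rangle$ in $\Gamma_j$. For every $R$ and all large $j$, the elements of $\Gamma_j$ with $|\gamma|\le R$ lie in $E_j$. In particular $\Gamma=\lim E_j\in\VS$.
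\end{lem}
\begin{proof}
The quantity $|\mathrm{tr}^2\gamma_j-4|+|\mathrm{tr}[\gamma_j,\gamma]-2|$ tends to $0$ uniformly for $|\gamma|\le R$. For large $j$, J\o rgensen's inequality \cite{Bea} shows that $\langle\gamma_j,\gamma\rangle$ is cyclic or infinite dihedral whenever $\gamma\in\Gamma_j$ and $|\gamma|\le R$. Since $\gamma_j$ is not an involution, $\gamma$ normalizes $\langle\gamma_j\rangle$.
\end{proof}

Let $M_\sigma$ be the set of cocompact lattices of signature $\sigma=(g;m_1,\dots,m_n)$, and let $\Gamma_\sigma$ be one of them. The set $M_\sigma$ is open in $\Sub$. It is the quotient of a principal $G$-bundle over Teichm\"uller space by a free, proper, orientation-preserving action of the group $\Aut^+(\Gamma_\sigma)$ of orientation-preserving automorphisms; see \cite{MS} and \cite[\S4]{BLL}. So it is a connected, orientable, aspherical manifold of dimension
\[
d_\sigma=6g+2n-3 .
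\]
We put $\Pi_\sigma=\pi_1(M_\sigma)$, an extension of $\Aut^+(\Gamma_\sigma)$ by $\pi_1(G)=\ZZ$. For $n=0$ we write $M_g$. This is the moduli space of closed surfaces of genus $g$ with a unit tangent vector. Its fundamental group is the mapping class group $\Mod_g^1$ of the genus $g$ surface with one boundary component.

\begin{lem}
\label{cocompact}
The complement of $\NS$ is the disjoint union of the open sets $\{G\}$, $\BS$ and $M_\sigma$. In particular $\NS$ is compact.
\end{lem}
\begin{proof}
By Lemma \ref{jorg} the set $\DS\cup\VS$ is closed, so its complement $\{G\}\cup\BS$ is open. Also $G$ is not a limit of metabelian groups.
\end{proof}

\subsection{Shape}

A \emph{compactum} is a compact metrizable space, and ANR means metrizable absolute neighborhood retract. Cohomology is \v Cech cohomology with integer coefficients, and $H^*_c(X)$ is the reduced cohomology of $X^+$. We take the following characterization (see \cite{DN}) as our definition.

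\begin{defn}
A map $f:X\to X'$ of compacta is a \emph{strong shape equivalence} if $f^*:\Map(X',P)\to\Map(X,P)$ is a weak homotopy equivalence for every ANR $P$.
\end{defn}

Such a map induces bijections $[X',P]\to[X,P]$. It is therefore a shape equivalence, and an isomorphism on cohomology. Homotopy equivalences are strong shape equivalences. If two of $f$, $f'$, $f'\circ f$ are strong shape equivalences, so is the third.

For a closed set $A\subset X$ and a surjective map of compacta $f:A\to B$, let $X\cup_fB$ be the compactum obtained from $X$ by collapsing each fiber of $f$.

\begin{lem}
\label{pushout}
If $f$ is a strong shape equivalence, so is the quotient map $X\to X\cup_fB$.
\end{lem}
\begin{proof}
By Borsuk's homotopy extension theorem, $\Map(X,P)\to\Map(A,P)$ is a Serre fibration. The map $\Map(X\cup_fB,P)\to\Map(X,P)$ is the pullback of the weak equivalence $f^*$ along this fibration.
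\end{proof}

\section{Overview for $\Sub$}
\label{overview}

This section is only motivation. A discrete group is an orbifold with a base vector. We would like to replace the orbifold by smaller and smaller neighborhoods of the base point, each with its own complete hyperbolic metric, until an elementary group remains. This is in the spirit of Segal's scanning of configuration spaces \cite{Seg}.

Metric balls do not work. When a growing ball passes a local maximum of the distance function, a hole shrinks to a puncture and is then filled in, so the group jumps. We need sublevel sets of a function without local maxima. A closed orbifold has no such function, which is why cocompact lattices are treated separately.

On a noncompact orbifold we build one from a positive solution of $\Delta u=2u$. One should not expect to choose $u$ continuously. The thrice-punctured sphere is a limit of orbifolds with one cusp and two cone points, on which $u$ must grow in the cusp, and that cusp can converge to any of the three. So we keep all choices of $u$. They form a convex set, and the next section shows that this suffices.

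\section{The key proposition}
\label{key}

Let $U$ be a compact convex subset of a Banach space. We use Cellina's approximate selection theorem \cite{Cel} in the following form. If $T$ is a compactum and $Z\subset T\times U$ is closed, with nonempty convex fibers over $T$, then every neighborhood of $Z$ contains the graph of a continuous map $T\to U$.

\begin{prop}[Descent Lemma]
\label{descent}
Let $A$ be a closed subset of a compactum $X$. Let $Z\subset X\times U$ be closed, and assume that the projection $\pi:Z\to X$ has nonempty convex fibers. Suppose that for every neighborhood $\widehat A$ of $A$ there is a homotopy $h_s:Z\to X$ with
\[
h_0=\pi,\qquad h_s(\pi^{-1}A)\subset A\ \text{ for all }s\in[0,1],\qquad h_1(Z)\subset\widehat A .
\]
Then the inclusion $A\to X$ is a strong shape equivalence.
\end{prop}
\begin{proof}
Let $P$ be an ANR, $I=[0,1]$ and $n\ge0$. Put $T=X\times I^n$ and $S=(A\times I^n)\cup(X\times\partial I^n)$. It suffices to extend every map $c:S\to P$ to $T$. Indeed, this says that $\Map(X,P)\to\Map(A,P)$ has the lifting property for $\partial I^n\subset I^n$.

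Since $P$ is an ANR, $c$ extends to a neighborhood of $S$. This neighborhood contains $\widehat A\times I^n$ for some neighborhood $\widehat A$ of $A$. Take the corresponding homotopy $h_s$. Put $Z'=Z\times I^n$, $\pi'=\pi\times\mathrm{id}$ and $S'=\pi'^{-1}(S)$. Each $h_s\times\mathrm{id}$ sends $S'$ into $S$. So $c\circ(h_s\times\mathrm{id})$ is a homotopy on $S'$, from $c\circ\pi'$ to a map which extends to $Z'$. By Borsuk's theorem, $c\circ\pi'|_{S'}$ extends to a map $C:Z'\to P$.

View $Z'$ as a subset of $T\times U$. Extend $C$ to $S\times U$ by $C(y,u)=c(y)$, and then to a neighborhood of the closed set $Z'\cup(S\times U)$. By Cellina's theorem this neighborhood contains the graph of a map $v:T\to U$. Then $y\mapsto C(y,v(y))$ extends $c$.
\end{proof}

\section{Positive eigenfunctions}
\label{eigen}

Let $\Delta$ be the Laplace--Beltrami operator of $\DD$, with curvature $-1$. From now on
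\[
U=\{u:\DD\to(0,\infty)\ :\ \Delta u=2u,\ u(0)=1\},
\]
with the topology of locally uniform convergence. This set is convex, and it is compact by Harnack's inequality. Its members are real analytic, so restriction to a small closed disk embeds it affinely in a Banach space. Put
\[
Z=\{(\Gamma,u)\in\NS\times U: u\text{ is $\Gamma$-invariant}\}.
\]
This is a closed set with convex fibers over $\NS$.

The Legendre function
\[
Q(x)=\frac x2\log\frac{x+1}{x-1}-1=\sum_{m\ge1}\frac{x^{-2m}}{2m+1}\qquad(x>1)
\]
satisfies $(x^2-1)Q''+2xQ'=2Q$. We set $Q(1)=\infty$. Then $z\mapsto Q(\cosh d(z,p))$ is a positive solution of $\Delta u=2u$ on $\DD\setminus\{p\}$. It tends to $\infty$ at $p$ and is $O(e^{-2d(z,p)})$ far from $p$. For $\Gamma\in\DS$ define
\[
\GG_\Gamma(z,p)=\sum_{\gamma\in\Gamma}Q(\cosh d(z,\gamma p)).
\]
By (D1) the tails of this series are small, locally uniformly in all the variables. So $\GG_\Gamma(\cdot,p)$ is a $\Gamma$-invariant solution on $\DD\setminus\Gamma p$. By (D2), the map $(\Gamma,z)\mapsto\GG_\Gamma(z,0)$ is continuous from $\DS\times\DD$ to $(0,\infty]$.

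The next lemma is classical; see Sullivan \cite{Sul}.

\begin{lem}
\label{exist}
The projection $Z\to\NS$ is onto.
\end{lem}
\begin{proof}
Let $\Gamma\in\NS$ be discrete, and choose $p_j$ with $d(0,\Gamma p_j)\to\infty$. The functions $\GG_\Gamma(\cdot,p_j)/\GG_\Gamma(0,p_j)$ are $\Gamma$-invariant, and they are positive solutions on balls which exhaust $\DD$. By Harnack's inequality a subsequence converges to a $\Gamma$-invariant member of $U$. Since $Z$ is compact and $\NS\cap\DS$ is dense in $\NS$, we are done.
\end{proof}

For $(\Gamma,u)\in Z$ with $\Gamma$ discrete, define
\[
w(z)=\frac{u(z)}{\GG_\Gamma(z,0)}\in[0,\infty).
\]
This function is $\Gamma$-invariant, vanishes exactly on $\Gamma0$, and is jointly continuous in $(\Gamma,u,z)$. For $t\in(0,\infty]$, let $\Omega_t=\Omega_t(\Gamma,u)$ be the component of $\{w<t\}$ containing $0$. Thus $\Omega_\infty=\DD$.

\begin{lem}
\label{nomax}
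The function $w$ has no local maximum, strict or not. Each $\Omega_t$ is simply connected.
\end{lem}
\begin{proof}
Suppose that $w$ has a local maximum at $z_0$, with value $c$. The zeros of $w$ are isolated, so $c>0$. The function $v=u-c\,\GG_\Gamma(\cdot,0)$ solves $\Delta v=2v$, vanishes at $z_0$ and is nonpositive nearby. By the strong maximum principle it vanishes near $z_0$. By analyticity it vanishes on the connected set $\DD\setminus\Gamma0$. But $v\to-\infty$ at $0$, a contradiction.

Now let $J\subset\Omega_t$ be a Jordan curve. The maximum of $w$ on the closed disk bounded by $J$ is attained on $J$, so this disk lies in $\Omega_t$.
\end{proof}

\section{Limits in the Chabauty topology}
\label{limits}

\subsection{Restricting a group to a domain}

Let $\Gamma\in\DS$. Call a simply connected domain $\Omega$ with $0\in\Omega\subset\DD$ \emph{adapted} if every $\gamma\in\Gamma$ satisfies $\gamma\Omega=\Omega$ or $\gamma\Omega\cap\Omega=\emptyset$. The domains $\Omega_t$ are adapted. Let $f:\DD\to\Omega$ be the Riemann map with $f(0)=0$ and $f'(0)>0$. The \emph{restriction} of $\Gamma$ to $\Omega$ is the discrete group
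\[
\Gamma|\Omega=\{f^{-1}\gamma f:\gamma\in\Gamma,\ \gamma0\in\Omega\}\subset G .
\]
It is isomorphic to a subgroup of $\Gamma$, and its quotient orbifold is conformally an open subset of $\Gamma\backslash\DD$. The Schwarz--Pick lemma gives
\begin{equation}
\label{schwarz}
|\gamma|\le|f^{-1}\gamma f| .
\end{equation}

\begin{prop}
\label{cont}
The map $(\Gamma,u,t)\mapsto\Gamma|\Omega_t(\Gamma,u)$ is continuous on $\{(\Gamma,u)\in Z:\Gamma\in\DS\}\times(0,\infty]$.
\end{prop}
\begin{proof}
Let $(\Gamma_j,u_j,t_j)\to(\Gamma,u,t)$. Denote the corresponding functions, domains and Riemann maps by $w_j,\Omega^j,f_j$ and $w,\Omega,f$. Then $w_j\to w$ locally uniformly.

A compact subset of $\Omega$ lies in a connected compact subset containing $0$, hence in $\Omega^j$ for large $j$. If $z\in\partial\Omega\cap\DD$, then $w(z)=t$. By Lemma \ref{nomax} there are points $z'$ arbitrarily near $z$ with $w(z')>t$, and each of them is outside $\Omega^j$ for large $j$. Points of $\partial\DD$ are outside every $\Omega^j$. Thus every point of $\partial\Omega$ is a limit of points of $\partial\Omega^j$. By Carath\'eodory's kernel theorem \cite[Theorem 1.8]{Pom}, $f_j\to f$ locally uniformly on $\DD$. Hence also $f_j^{-1}\to f^{-1}$ locally uniformly on $\Omega$.

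Let $\gamma\in\Gamma$ with $\gamma0\in\Omega$, and choose $\gamma_j\in\Gamma_j$ tending to $\gamma$. For large $j$ we have $\gamma_j0\in\Omega^j$, and $f_j^{-1}\gamma_jf_j\to f^{-1}\gamma f$.

Conversely, suppose that elements $\beta_j=f_j^{-1}\gamma_jf_j\in\Gamma_j|\Omega^j$ converge to $\beta$ along a subsequence. Then $\gamma_j0=f_j(\beta_j0)\to f(\beta0)\in\Omega$. So along a further subsequence $\gamma_j$ tends to some $\gamma\in\Gamma$, with $\gamma0\in\Omega$ and $\gamma f=f\beta$. Thus $\beta\in\Gamma|\Omega$.
\end{proof}

\subsection{Hereditary families}

\begin{defn}
A closed set $\XS\subset\NS$ is \emph{hereditary} if it contains all restrictions of its discrete members.
\end{defn}

The set $\NS$ is hereditary, because a nonempty open subset of a connected noncompact surface is noncompact.

\begin{prop}
\label{hered}
If $\XS$ is hereditary, then $\XS\cap\VS\to\XS$ is a strong shape equivalence.
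\end{prop}
\begin{proof}
We apply the Descent Lemma to the part of $Z$ over $\XS$. Its fibers are nonempty by Lemma \ref{exist}. Put
\[
\VS_R=\{\Gamma\in\XS:[a^2,b^2]=1\text{ for all }a,b\in\Gamma\text{ with }|a|,|b|<R\}.
\]
These sets are closed and decrease to $\XS\cap\VS$. So a given neighborhood of $\XS\cap\VS$ contains some $\VS_R$, and we fix such an $R$. By \eqref{schwarz}, restriction preserves $\VS_R$. It also preserves $\XS\cap\VS$.

The set $\XS\setminus\VS_R$ consists of discrete groups, and by Lemma \ref{jorg} so does its closure. Choose a continuous function $\kappa:\XS\to[0,1]$ which equals $1$ on $\XS\setminus\VS_R$ and has compact support in $\XS\cap\DS$.

We claim that there is $\tau>0$ such that $\Gamma|\Omega_\tau(\Gamma,u)$ is finite whenever $\Gamma$ is in the support of $\kappa$. Given one such pair $(\Gamma,u)$, take a circle centered at $0$ which misses $\Gamma0$. On this circle $w$ has a positive lower bound, valid for all nearby pairs. For $t$ below this bound, $\Omega_t$ lies inside the circle, so its stabilizer is finite. The claim follows by compactness.

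Now define
\[
h_s(\Gamma,u)=\begin{cases}\Gamma|\Omega_{\tau/(s\kappa(\Gamma))}(\Gamma,u)&\text{if }s\kappa(\Gamma)>0,\\ \Gamma&\text{otherwise.}\end{cases}
\]
This is continuous where $\Gamma$ is discrete by Proposition \ref{cont}, and elsewhere because $\kappa$ vanishes nearby. It takes values in $\XS$, starts at the projection, and keeps members of $\VS$ in $\VS$. If $\kappa(\Gamma)=1$, then $h_1(\Gamma,u)$ is finite cyclic. If $\kappa(\Gamma)<1$, then $\Gamma\in\VS_R$. In both cases $h_1(\Gamma,u)\in\VS_R$.
\end{proof}

\subsection{The number of generators}

The \emph{rank} of a group is the least size of a generating set. For $\Gamma\in\DS$ put $e(\Gamma)=-\chi(S_\Gamma)$, with $e(\Gamma)=\infty$ if $\Gamma$ is infinitely generated. A discrete group in $\NS$ is a free product of cyclic groups, and has rank $e(\Gamma)+1$. A closed surface group has rank $e(\Gamma)+2$.

\begin{lem}
\label{euler}
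We have $e(\Gamma|\Omega)\le e(\Gamma)$. If $\Gamma_j\to\Gamma'$ in $\DS$, then $e(\Gamma')\le\liminf e(\Gamma_j)$.
\end{lem}
\begin{proof}
In the first case put $\Gamma'=\Gamma|\Omega$. We may assume that $\Gamma'$ is nontrivial. Exhaust $S_{\Gamma'}$ by compact connected subsurfaces $\Sigma$ whose boundary curves are not null-homotopic in $S_{\Gamma'}$. Then $-\chi(\Sigma)\to e(\Gamma')$. The boundary curves are simple, so they represent nontrivial elements of $\Gamma'$.

The surface $\Sigma$ embeds in $S_\Gamma$ in the first case, and by (D3) in $S_{\Gamma_j}$ for large $j$ in the second. Its boundary curves still represent nontrivial elements, so none of them bounds a disk. Hence every complementary component has $\chi\le0$, which gives both inequalities.
\end{proof}

Let $\CS_k$ be the closure of the set of discrete groups of rank at most $k$. Let $\TS$ be the closure of the set of discrete torsion-free groups, and $\TS_k$ the closure of the set of those of rank at most $k$. Having no elliptic element is a closed condition. So by Lemma \ref{jorg}, $\TS$ consists of $\HS$ and the discrete torsion-free groups. By Lemma \ref{euler} and the openness of $M_g$, for $k\ge1$ the set $\TS_k$ consists of $\HS$ and the discrete torsion-free groups of rank at most $k$. The same lemmas show that
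\[
\TS\cap\NS,\qquad \TS_k\cap\NS,\qquad
\NS_k=\VS\cup\{\Gamma\in\NS\cap\DS:\operatorname{rank}\Gamma\le k\}
\]
are closed and hereditary. For $k\ge2$ we have $\NS_k\subset\CS_k$.

\begin{lem}
\label{rank}
For $k\ge2$, the set $\CS_k\setminus\NS_k$ contains the $M_\sigma$ with $\operatorname{rank}\Gamma_\sigma\le k$. For odd $k$ it has no other members. For even $k$, any other member is a lattice of genus $0$ with one cusp and $k+1$ cone points, all of order $2$.
\end{lem}
\begin{proof}
By \cite{PRZ}, the rank of $\Gamma_\sigma$ is $2g$ if $n=0$ and $2g+n-1$ if $n>0$, with one exception. It is $n-2$ if $g=0$, $n$ is even, one $m_i$ is odd and all the others equal $2$. So the rank is at least $e+1$, except in this case, where it equals $e$ and is even.

Let $\Gamma=\lim\Gamma_j$ be another member, where $\Gamma_j$ is discrete of rank at most $k$. By Lemma \ref{cocompact}, $\Gamma$ lies in $\NS$, so it is discrete with $e(\Gamma)\ge k$. By Lemma \ref{euler}, the $\Gamma_j$ are eventually exceptional, with $e(\Gamma_j)=e(\Gamma)=k$. Then the complementary components of a compact core of $S_\Gamma$ in the planar surface $S_{\Gamma_j}$ are punctured disks. So the core is planar, and $k+1$ of its $k+2$ boundary curves represent involutions of $\Gamma$. The last one surrounds an end of $\Gamma\backslash\DD$ and represents a limit of elliptic elements, hence a parabolic.
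\end{proof}

\section{Picture of $\VS$}
\label{pictureV}

\subsection{The groups with elliptic elements}

The set $\VS\setminus\HS$ is the disjoint union of two open subsets of $\VS$. The first, $\RS$, consists of the rotation groups of order at least $3$, including the $K(p)$. The center and the order give a homeomorphism $\RS\cong\DD\times\{3,4,\dots,\infty\}$. The second, $\WS$, consists of the groups of order $2$, the infinite dihedral groups and the $A'(\alpha)$.

\begin{lem}
\label{four}
$\WS$ is homeomorphic to $\RR^4$.
\end{lem}
\begin{proof}
A member of $\WS$ is determined by the set of centers of its involutions. This set is a point, an arithmetic progression on a geodesic, or a whole geodesic.

Let $\mathcal P$ be the space of sets $x+t\ZZ\subset\RR$ with $t\in[0,\infty]$, where $t=0$ stands for $\RR$ and $t=\infty$ for $\{x\}$. We give it the Chabauty topology on closed sets. With the normalization $|x|\le t/2$, the map
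\[
x+t\ZZ\longmapsto\frac t{1+t}\exp\Big(i\pi\,\frac{\tanh x}{\tanh(t/2)}\Big),\qquad\RR\longmapsto0,\qquad\emptyset\longmapsto-1
\]
is a continuous bijection from the compact space $\mathcal P\cup\{\emptyset\}$ to the closed unit disk. It turns $x\mapsto-x$ into complex conjugation. Compose it with the Cayley transform sending $-1$ to $\infty$, and reparametrize the horizontal coordinate. We get a homeomorphism $(a,b):\mathcal P\to\RR\times[0,\infty)$ with
\[
a(-\omega)=-a(\omega),\qquad b(-\omega)=b(\omega),\qquad(a,b)(\{x\})=(x,0).
\]

Let $\varphi_\theta(s,x)\in\DD$ be the point reached from $0$ by moving a signed distance $s$ along the oriented geodesic of direction $\theta$, and then a signed distance $x$ perpendicularly to its left. Each $\varphi_\theta:\RR^2\to\DD$ is a homeomorphism, and $\varphi_{\theta+\pi}(-s,-x)=\varphi_\theta(s,x)$. Consider two maps on $S^1\times\RR\times\mathcal P$. The first sends $(\theta,s,\omega)$ to the member of $\WS$ with set of centers $\varphi_\theta(s,\omega)$. The second sends it to
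\[
\big(\varphi_\theta(s,a(\omega)),\ b(\omega)e^{2i\theta}\big)\in\DD\times\CC .
\]
Both are continuous, onto and proper. For the first, properness holds because a limit has no elliptic element when all the centers leave every compact set.

The two maps have the same fibers. If $b(\omega)>0$, the fiber is $\{(\theta,s,\omega),(\theta+\pi,-s,-\omega)\}$. If $\omega=\{x\}$, it consists of the triples $(\theta',s',\{x'\})$ with $\varphi_{\theta'}(s',x')=\varphi_\theta(s,x)$. Both are quotient maps, so $\WS\cong\DD\times\CC$.
\end{proof}

\subsection{The model $Y$}

Let $B\subset\DD$ be the open ball of radius $\epsilon$ about $0$. Choose open disks $B_1,B_2\subset B$ whose diameters are smaller than the distance between them. Write $i_p$ for the involution with center $p$. The map $(p,q)\mapsto\langle i_p,i_q\rangle$ is continuous and injective on $B_1\times B_2$. By invariance of domain its image is an open $4$-cell in $\WS$. Let $\OS$ be the union of this cell and the set of members of $\RS$ centered in $B$. It is open in $\VS$, and we identify
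\[
Y=\OS^+\cong S^4\vee\big(\RR^2\times\{3,4,\dots,\infty\}\big)^+ .
\]
The group $\cH^2(Y)$ is the group of continuous functions $\{3,\dots,\infty\}\to\ZZ$. So the nonzero cohomology groups of $Y$ are
\[
\cH^0(Y)=\ZZ,\qquad\cH^2(Y)\cong\bigoplus_{\NN}\ZZ,\qquad\cH^4(Y)=\ZZ .
\]

For $\Gamma\in\Sub$, let $\Gamma^B$ be the closed subgroup generated by the rotations in $\Gamma$ with center in $B$. If $\Gamma\neq G$, then $\Gamma^B\in\VS$, by the choice of $\epsilon$ and the list in Subsection \ref{objects}. Define
\[
r:\Sub\to Y,\qquad r(\Gamma)=\begin{cases}\Gamma^B&\text{if }\Gamma^B\in\OS,\\ \infty&\text{otherwise.}\end{cases}
\]

\begin{prop}
\label{retract}
The map $r$ is continuous, and $r|_{\VS}:\VS\to Y$ is a surjective strong shape equivalence.
\end{prop}
\begin{proof}
We first observe:
\begin{equation}
\label{star}
\text{if $\Lambda\in\VS$ contains a member of $\OS$, then $\Lambda^B=\Lambda$.}
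\end{equation}
Indeed, if that member is a rotation group, then $\Lambda$ is a rotation group with the same center. If it is $\langle i_p,i_q\rangle$, then $\Lambda\in\WS$ is generated by its involutions centered on the segment $[p,q]\subset B$. By \eqref{star}, $r|_{\VS}$ is the continuous map $\VS\to\OS^+$ which collapses $\VS\setminus\OS$.

Let $\Gamma_j\to\Gamma$. Since $G$ is isolated, we may assume that none of these groups is $G$. After passing to a subsequence, $\Gamma_j^B\to\Lambda\in\VS$. The nontrivial rotations centered in $B$ form an open subset of $G$, so $\Gamma^B\subset\Lambda\subset\Gamma$. If either $\Gamma^B$ or $\Lambda$ belongs to $\OS$, then \eqref{star} gives $\Lambda=\Lambda^B\subset\Gamma^B$, so the two are equal. Thus they always have the same image in $\OS^+$, and $r(\Gamma_j)\to r(\Gamma)$.

Since $\HS$ is contractible, Lemma \ref{pushout} shows that $\VS\to\VS/\HS=\WS^+\vee\RS^+$ is a strong shape equivalence. The remaining collapse $\WS^+\vee\RS^+\to Y$ is a wedge of two pointed homotopy equivalences. On $\WS^+=S^4$ it has degree $\pm1$, and on $\RS^+$ it is induced by the collapse $\DD^+\to B^+$.
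\end{proof}

\begin{rmk}
The space $\VS\cup\BS$ of all elementary subgroups deformation retracts to $\VS$, so its fourth cohomology group is $\ZZ$. The arXiv version of \cite[\S2]{BLL} states that this space is homotopy equivalent to a union of $2$-spheres indexed by $n=2,3,\dots,\infty$. This needs a correction at $n=2$. The sphere of groups of order $2$, which is essential in $\CS_1$, lies in the $4$-sphere $\WS^+$ once $\HS$ is collapsed.
\end{rmk}

\section{Picture of $\TS_k$}
\label{pictureT}

\begin{prop}
\label{poly}
For $k\ge1$, the pair $(\TS_k,\TS_k\cap\NS)$ is homeomorphic to a finite simplicial pair.
\end{prop}

We will embed $\TS_k$ as a semialgebraic set. View $G$ as $\mathrm{SO}_0(2,1)\subset\RR^9$, with the Euclidean norm $\|\cdot\|$. For discrete $\Gamma\in\TS_k$, let $F_\Gamma$ be the closed Dirichlet polygon centered at $0$. For $1\ne\gamma\in\Gamma$, let $\ell_\Gamma(\gamma)$ be the Euclidean diameter of the geodesic interval
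\[
\{z\in F_\Gamma:d(z,0)=d(z,\gamma0)\},
\]
or $0$ if it is empty. The elements with $\ell_\Gamma(\gamma)>0$ are the side pairings. They are finite in number and generate $\Gamma$ \cite[Chapters 9 and 10]{Bea}.

\begin{lem}
\label{sides}
A discrete $\Gamma\in\TS_k$ has at most $6k$ side pairings. For each $m$, the tuples in $G^m$ which list the side pairings of such a group form a semialgebraic set. The same holds for $\TS_k\cap\NS$.
\end{lem}
\begin{proof}
Suppose that there are $2E$ sides, and $V$ cycles of vertices in $\DD$. Each cycle has at least three vertices, so $3V\le2E$. Counting open cells gives $e(\Gamma)=E-V-1$. Hence $E/3\le E-V\le k$.

Given $(\gamma_1,\dots,\gamma_m)$, let $F$ be the intersection of the half-planes $d(z,0)\le d(z,\gamma_i0)$. The following conditions are necessary.
\begin{itemize}
\item[(i)] The points $0,\gamma_10,\dots,\gamma_m0$ are distinct. The tuple is closed under inversion and contains no involution.
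\item[(ii)] The bisector of $0$ and $\gamma_i0$ meets $F$ in a nondegenerate side, which $\gamma_i^{-1}$ maps onto the side belonging to $\gamma_i^{-1}$.
\item[(iii)] The angles in each cycle of vertices in $\DD$ add up to $2\pi$.
\item[(iv)] $E-V\le k$, and $E-V\le k-1$ if $F$ is compact.
\end{itemize}
They are also sufficient. By (i)--(iii), gluing the sides of $F$ gives a hyperbolic surface. It is complete, because $d(0,\cdot)$ descends to a proper $1$-Lipschitz function on it. So, as in Poincar\'e's theorem, the $\gamma_i$ generate a discrete torsion-free group $\Gamma$ with fundamental polygon $F$. Since $F\supset F_\Gamma$, we get $F=F_\Gamma$. Condition (iv) says that the rank is at most $k$.

There are finitely many combinatorial types, and for each of them the conditions are semialgebraic, as is the compactness of $F$. For (iii), note that the numbers $e^{i\theta_\nu}$ attached to the angles $\theta_\nu\in(0,\pi)$ of a cycle are semialgebraic functions of the tuple. The condition $\sum\theta_\nu=2\pi$ selects a union of connected components of the semialgebraic set $\prod e^{i\theta_\nu}=1$.
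\end{proof}

\begin{lem}
\label{length}
If $\Gamma_j\to\Gamma$ in $\TS_k\cap\DS$ and $\Gamma_j\ni\gamma_j\to\gamma\ne1$, then $\ell_{\Gamma_j}(\gamma_j)\to\ell_\Gamma(\gamma)$.
\end{lem}
\begin{proof}
Let $L$ be the bisector of $0$ and $\gamma0$. Distinct elements of $\Gamma$ have distinct bisectors. So a point in the relative interior of $L\cap F_\Gamma$ in $L$ satisfies all the other defining inequalities of $F_\Gamma$ strictly. A point of $L\setminus F_\Gamma$ violates one of them. By (D2), both properties persist for nearby points on the bisector of $\gamma_j$. If $L\cap F_\Gamma$ is nondegenerate, it follows that the endpoints of the intervals converge in $\overline\DD$. Otherwise it follows that their diameters tend to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poly}]
Put $\delta(\Gamma)=\inf\{\cosh|\gamma|-1:1\ne\gamma\in\Gamma\}\in[0,\infty]$. This function is continuous on $\TS_k$ and vanishes exactly at the non-discrete groups. For each monomial $\mu$ of degree less than $12k$ on $\RR^9$, define
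\[
\Phi_\mu(\Gamma)=\min(1,\delta(\Gamma))\sum_{1\ne\gamma\in\Gamma}\ell_\Gamma(\gamma)\frac{\mu(\gamma)}{\|\gamma\|^{12k}}
\]
if $\Gamma$ is discrete, and $\Phi_\mu(\Gamma)=0$ otherwise. The sum has at most $6k$ nonzero terms, each of modulus at most $2/\|\gamma\|$. So $\Phi=(\Phi_\mu)$ is continuous at discrete groups by (D2) and Lemma \ref{length}, and at the others because of the first factor.

A signed measure with at most $12k$ atoms is zero if its moments of degree less than $12k$ vanish. Hence $\Phi$ determines the side pairings of a discrete group. It is therefore injective and nonzero on the nontrivial discrete groups.

It remains to separate the trivial group, the $A(\alpha)$ and the $N(\xi)$. Put $\delta_0=\cosh(2\epsilon)-1$. If $\delta(\Gamma)<\delta_0$, the nontrivial elements with $|\gamma|<2\epsilon$ lie in a unique one-parameter subgroup. Its Lie algebra is spanned by $\tilde\gamma-\tilde\gamma^{-1}$, where $\tilde\gamma\in\mathrm{SL}_2(\RR)$ lifts any one of them, so it depends continuously on $\Gamma$. Let $\lambda(\Gamma)$ be the orthogonal projection of $\mathfrak{sl}_2(\RR)\cong\RR^3$ onto this line. Put
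\[
\Psi(\Gamma)=(\delta_0-\delta(\Gamma))\,\lambda(\Gamma)\ \text{ if }\delta(\Gamma)<\delta_0,\qquad\Psi(\Gamma)=0\ \text{ otherwise.}
\]
Then $(\Phi,\Psi)$ is continuous and injective, so it embeds the compact space $\TS_k$.

A nontrivial element minimizing $|\gamma|$ is a side pairing. So on discrete groups $(\Phi,\Psi)$ is a semialgebraic function of the tuple of side pairings. On non-discrete groups it is a semialgebraic function of the Lie algebra. By Lemma \ref{sides} and the Tarski--Seidenberg theorem, the images of $\TS_k$ and $\TS_k\cap\NS$ are compact semialgebraic sets. Such a pair can be triangulated \cite[Theorem 9.2.1]{BCR}.
\end{proof}

\section{Gluing in the cocompact subgroups}
\label{glue}

Write $\Sub\cup_rY$ for the space obtained from $\Sub$ by collapsing the fibers of $r|_{\NS}$. Concretely, let $\mathbf L=\{G\}\sqcup\BS\sqcup\bigsqcup_\sigma M_\sigma$. Then $\Sub\cup_rY$ is the subset of $\mathbf L^+\times Y$ formed by $\{\infty\}\times Y$ and the graph of $r|_{\mathbf L}$. In the same way, $\CS_k\cup_rY$ is obtained from $\CS_k$ by collapsing the fibers of $r|_{\NS_k}$.

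\begin{thm}[Main Theorem]
\label{mainthm}
Let $G=\PR$.
\begin{itemize}
\item[(1)] The maps $r:\NS\to Y$ and $\Sub\to\Sub\cup_rY$ are strong shape equivalences. For all $j\geq0$,
\[
\cH^j(\Sub)\cong A^j\oplus\bigoplus_\sigma H_{d_\sigma-j}(\Pi_\sigma;\ZZ),
\]
where $A^0=\ZZ^2$, $A^2=\bigoplus_\NN\ZZ$, $A^4=\ZZ$, and $A^j=0$ otherwise.
\item[(2)] For $k\ge2$, the maps $r:\NS_k\to Y$ and $\CS_k\to\CS_k\cup_rY$ are strong shape equivalences, and
\[
\cH^j(\CS_k)\cong\cH^j(Y)\oplus H^j_c(\CS_k\setminus\NS_k).
\]
Here $\CS_k\setminus\NS_k$ is the space of lattices in Lemma \ref{rank}.
\item[(3)] The collapse $\TS\to\big(\bigsqcup_{g\ge2}M_g\big)^+$ is a strong shape equivalence. For $j\ge1$,
\[
\cH^j(\TS)\cong\bigoplus_{g\ge2}H_{6g-3-j}(\Mod_g^1;\ZZ).
\]
\item[(4)] For $k\ge1$, the space $\TS_k$ is a finite polyhedron, homotopy equivalent to $\bigvee_{2\le g\le k/2}M_g^+$.
\end{itemize}
\end{thm}
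\begin{proof}
(1) The inclusion $\VS\to\NS$ and the map $r|_{\VS}$ are strong shape equivalences, by Propositions \ref{hered} and \ref{retract}. Hence so is $r|_{\NS}$, and Lemma \ref{pushout} gives the second assertion.

Since $r$ is defined on all of $\Sub$, the restriction $\cH^*(\Sub)\to\cH^*(\NS)$ is split surjective. The exact sequence of the pair gives
\[
\cH^j(\Sub)\cong\cH^j(Y)\oplus H^j_c(\mathbf L).
\]
By Lemma \ref{cocompact}, the last group is a direct sum over the pieces of $\mathbf L$. The point $G$ contributes $\ZZ$ in degree $0$. The half-open annulus $\BS$ contributes nothing. By Poincar\'e duality and asphericity, $H_c^j(M_\sigma)\cong H_{d_\sigma-j}(\Pi_\sigma;\ZZ)$.

(2) The same argument applies to the pair $(\CS_k,\NS_k)$, since $\NS_k$ is hereditary and contains $\VS$.

(3) The hereditary set $\TS\cap\NS$ meets $\VS$ in the contractible set $\HS$. By Proposition \ref{hered}, its map to a point is a strong shape equivalence. Now apply Lemma \ref{pushout} and Poincar\'e duality.

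(4) For the same reason, every map from $\TS_k\cap\NS$ to an ANR is null-homotopic. By Proposition \ref{poly} this applies to the identity map. So $\TS_k\cap\NS$ is a contractible subcomplex of $\TS_k$, and collapsing it is a homotopy equivalence. Its complement is the union of the $M_g$ with $2g\le k$.
\end{proof}

Since $\TS_1=\HS$, the next corollary says exactly how far the contractibility found in \cite{BC13} persists.

\begin{cor}
The space $\TS_k$ is contractible for $k\le3$. For $k\ge4$ it is $3$-connected, and $\pi_4(\TS_k)\cong\ZZ/6$.
\end{cor}
\begin{proof}
For $k\le3$ the wedge in Theorem \ref{mainthm}(4) is a point.

We show that $M_g^+$ is simply connected, using the Dehn twist argument of \cite{BLL}. By Proposition \ref{poly}, the point $\infty$ has a cone neighborhood. Its link is connected, because moduli space has one end \cite[Chapter 12]{FM} and $M_g$ maps onto it properly with connected fibers. So $\pi_1(M_g^+)$ is the quotient of $\Mod_g^1$ by the normal closure of the loops near $\infty$. The group $\Mod_g^1$ is generated by Dehn twists about nonseparating curves \cite[Chapter 4]{FM}. Up to free homotopy, each of them is obtained by twisting along an arbitrarily short geodesic, which gives a loop near $\infty$.

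The reduced cohomology of $M_g^+$ in degree $j$ is $H_{6g-3-j}(\Mod_g^1;\ZZ)$. By Harer \cite{Har}, $\Mod_g^1$ has cohomological dimension $4g-2$. So this cohomology vanishes for $j<2g-1$ and is torsion-free for $j=2g-1$. For $g\ge3$, universal coefficients show that the reduced homology of $M_g^+$ vanishes in degrees at most $4$.

By \cite{ABE}, $H_4(\Mod_2^1;\ZZ)=\ZZ/6$ and $H_i(\Mod_2^1;\ZZ)=0$ for $i>4$. So the reduced cohomology of $M_2^+$ vanishes below degree $5$, where it equals $\ZZ/6$. Its first nonzero reduced homology group is therefore $H_4=\ZZ/6$. The Hurewicz theorem finishes the proof.
\end{proof}

Finally, part (1) of the theorem cannot be upgraded in the manner of part (4).

\begin{prop}
The quotient map $q:\Sub\to\Sub\cup_rY$ is not a homotopy equivalence.
\end{prop}
\begin{proof}
Let $\XS\subset\NS$ be the compact set of limits of sequences $\Gamma_j\in M_{(0;2,3,m_j)}$ with $m_j\to\infty$. Each $M_{(0;2,3,m)}$ is compact and open. So any homotopy of $\Sub$ starting at the identity preserves these sets, and hence preserves $\XS$. If $q$ had a homotopy inverse, the identity of $\XS$ would therefore be homotopic to a map factoring through $r(\XS)$. We show that $\cH^3(\XS)\neq0=\cH^3(r(\XS))$.

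Place the triangles with angles $\pi/2,\pi/3,\pi/m$ so that they converge to the triangle with angles $\pi/2,\pi/3,0$. Let $\Theta_m$ be the corresponding triangle groups, so that $\Theta_\infty$ is the modular group. Any limit of the $\Theta_m$ contains $\Theta_\infty$, and is discrete by Lemma \ref{jorg}. Since $\Theta_\infty$ is a maximal Fuchsian group, $\Theta_m\to\Theta_\infty$.

Write $\Gamma_j=g_j\Theta_{m_j}g_j^{-1}$, with $g_j^{-1}0$ in the doubled triangle. If these points stay bounded, the limit is a conjugate of $\Theta_\infty$. If they leave every compact set, their displacement under the rotation by $2\pi/m_j$ about the third vertex tends to $0$. By Lemma \ref{jorg}, the limit is then a non-discrete limit of finite cyclic groups. So $\XS\cap\VS$ is a compact subset of a closed disk. Its complement in $\XS$ is the locally closed orbit $G/\Theta_\infty$, a connected orientable $3$-manifold. Hence $\cH^3(\XS)\cong H^3_c(G/\Theta_\infty)\cong\ZZ$.

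The modular group has no hyperbolic element of translation length less than $1$, and $4\epsilon<1$. So $r(\XS)$ misses the $4$-cell of $Y$. It thus has dimension at most $2$, and $\cH^3(r(\XS))=0$.
\end{proof}

\section{Future work and related topics}
\label{future}

The spaces $\Sub$ and $\TS$ are compact and have infinitely generated cohomology, so neither has the homotopy type of a CW complex. We have determined their shapes, but not their singular homotopy groups. For $\TS$ we expect that nothing new appears.

\begin{conj}
For every $n$, the map $\varinjlim_k\pi_n(\TS_k)\to\pi_n(\TS)$ is an isomorphism.
\end{conj}

The difficulty is that a surface of infinite area can be approximated by surfaces in which some of its ends are closed off by compact pieces of large genus. Our deformation does not remove those pieces by small moves.

Positive eigenfunctions exist on noncompact hyperbolic manifolds of any dimension, and the Descent Lemma is general. The restriction $\Gamma|\Omega$, however, depends on the Riemann mapping theorem. A version of Theorem \ref{mainthm} for $\mathrm{PSL}_2(\CC)$ would need a different deformation.

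\end{document}
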